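\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\J}{\textup{J}}
\newcommand{\St}{\textup{S}}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{There Are No Exotic Perfect Pairs\\ in $\J(n,k)$ for $n\ge 64k^2$\\ or in Most Grassmann Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aljohani, Bamberg and Cameron asked when Delsarte's clique--coclique bound is attained in the Johnson
scheme $\J(n,k)$, or equivalently, when the symmetric group acting on $k$-sets fails to be separating.
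Cherkashin and Shubin showed that beyond a threshold which is at least exponential in $k$, the only
examples consist of a star and a Steiner system. We prove this for all $n\ge 64k^2$. We also solve the
problem in every Grassmann scheme $\J_q(n,k)$ with $n>2k$, except when $q=2$ and $n=2k+1$.
The proofs extend the design-strength argument of Etzion, Zhang and Zhong from balls to arbitrary
intersecting families. Localizing the prime divisors of the size of a star then shows that
$\mathrm{PSL}(n,q)$ is separating on $k$-subspaces whenever $q\ge3$, $2k<n<3k$, and $n-k+1$ is composite.
A short additional argument proves the conjecture of Aljohani, Bamberg and Cameron on projective planes.
\end{abstract}

\section{Introduction}

A perfect code and a ball of the corresponding radius have no nonzero distance in common, and the
product of their sizes is the size of the space. Delsarte~\cite{Del73} proved that in an association
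scheme this product is never larger for two sets with no nonzero distance in common.
Deciding when equality holds is therefore a broad extension of the existence problem for perfect codes.
The same question arose independently in the theory of synchronizing automata and permutation
groups~\cite{ACS17,Cam26}.

We treat sets and subspaces together. If $q=1$, an \emph{element} is a subset of a fixed $n$-set,
and its rank $\rk$ is its size. If $q$ is a prime power, an element is a subspace of $\mathbb F_q^n$, and
its rank is its dimension. Write
$$
[a]\triangleq 1+q+\cdots+q^{a-1},\qquad \gb{a}{b}\triangleq\prod_{i=1}^{b}\frac{[a-b+i]}{[i]},
$$
with $\gb ab=0$ for $b>a$. For $n\ge2k$, the $\gb nk$ elements of rank $k$ are the vertices of the scheme $\J_q(n,k)$.
This is the Johnson scheme $\J(n,k)$ if $q=1$, and the Grassmann scheme otherwise.
For a family $\cA$ of vertices let
$$
L(\cA)\triangleq\{\rk(X\cap X') ~:~ X,X'\in\cA,\ X\ne X'\}.
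$$

\begin{defn}
Two families $\cA,\cB$ in $\J_q(n,k)$ form a \emph{perfect pair} if
$$
L(\cA)\cap L(\cB)=\varnothing\qquad\text{and}\qquad |\cA|\cdot|\cB|=\gb nk .
$$
The pair is \emph{nontrivial} if $|\cA|>1$ and $|\cB|>1$.
\end{defn}

Let $0<t<k$. A \emph{$t$-star} consists of all the vertices that contain a fixed element of rank~$t$, its \emph{kernel}.
A nonempty family is a \emph{$t$-design} if each element of rank $t$ lies in the same number $\lambda$ of its members.
It is a \emph{Steiner system} $\St_q(t,k,n)$ if $\lambda=1$.
A $t$-star and an $\St_q(t,k,n)$ form a perfect pair. We call every other nontrivial perfect pair \emph{exotic}.

A transitive group $G$ on a set $\Omega$ is \emph{non-separating} if there are $\cA,\cB\subseteq\Omega$, both of size
greater than one, with $|g\cA\cap\cB|=1$ for all $g\in G$. It is \emph{non-synchronizing} if, for one such $\cA$,
the set $\Omega$ can be partitioned into such sets $\cB$. Separating groups are synchronizing, and both
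classes lie between the $2$-homogeneous and the primitive groups.
Aljohani, Bamberg and Cameron~\cite{ABC17} wrote:
\begin{quote}
``A big open question is how the permutation group induced by $S_n$ on $k$-subsets of $\{1,\ldots,n\}$ fits in this hierarchy''.
\end{quote}
This group is non-separating exactly when $\J(n,k)$ has a nontrivial perfect pair.
The question has been reduced to the existence of Steiner systems for $k\le4$~\cite{ABC17,ACS17},
and for $n$ beyond a threshold which is at least exponential in $k$~\cite{ChSh26}.
Our main result lowers the threshold to a quadratic one, and covers nearly all Grassmann schemes.

\begin{theorem}
\label{thm:main}
There are no exotic perfect pairs in $\J_q(n,k)$ if
\begin{equation}
\label{eq:range}
q=1,\ n\ge 64k^2;\qquad\text{or}\qquad q=2,\ n\ge 2k+2;\qquad\text{or}\qquad q\ge3,\ n\ge 2k+1 .
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor:groups}
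Assume \eqref{eq:range}. Let $G$ be $A_n$ or $S_n$ if $q=1$, and let
$\mathrm{PSL}(n,q)\le G\le \mathrm{P\Gamma L}(n,q)$ otherwise. The action of $G$ on the vertices of $\J_q(n,k)$ is
non-separating if and only if an $\St_q(t,k,n)$ exists for some $0<t<k$. It is non-synchronizing if and only
if, for some $0<t<k$, the vertices can be partitioned into systems $\St_q(t,k,n)$.
\end{corollary}

Divisibility conditions often exclude all values of $t$ at once, and then the answer is unconditional.

\begin{theorem}
\label{thm:uncond}
If $q\ge3$, $2k<n<3k$, and $n-k+1$ is composite, then $\mathrm{PSL}(n,q)$ acting on $k$-subspaces is separating,
and hence synchronizing.
\end{theorem}

The method behind Theorem~\ref{thm:main} stops at the length $n=k^2-k+1$ of a projective plane.
For this length we prove a second conjecture of~\cite{ABC17}, in the more general form asked by
Cherkashin~\cite{Che24}. It is listed as open in~\cite{ChSh26}.

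\begin{theorem}
\label{thm:plane}
Let $k\ge4$ and $n=k^2-k+1$. If $\cF$ is a family in $\J(n,k)$ with $1\notin L(\cF)$ and
$|\cF|=\binom{n-2}{k-2}$, then $\cF$ is a $2$-star.
\end{theorem}

Our approach comes from the proof by Etzion, Zhang and Zhong~\cite{EZZ26} that the Johnson scheme has no
nontrivial perfect codes. They show that an alternating sum attached to the ball cannot vanish, because
its leading terms dominate. This forces the code to be a design of large strength, and the strength
restricts the primes that can divide the size of the ball. In a perfect pair the ball is replaced by
a family whose shape is unknown, so there is no explicit sum to evaluate. The new step is to
form the alternating sum at a test element chosen by an extremal rule. For that choice the first term
dominates for \emph{every} $t$-intersecting family. We obtain the exact strength of the partner, which
is enough for an induction on $k$.

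The paper is organized as follows. Section~\ref{sec:survey} reviews earlier work and states the results that we use.
Section~\ref{sec:lloyd} derives the alternating sum. It is estimated for sets in Section~\ref{sec:johnson}
(Theorem~\ref{thm:johnson}) and for subspaces in Section~\ref{sec:grassmann} (Theorem~\ref{thm:grassmann}).
Section~\ref{sec:class} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:groups}.
Section~\ref{sec:primes} examines prime divisors and proves Theorem~\ref{thm:uncond}, and
Section~\ref{sec:plane} proves Theorem~\ref{thm:plane}.
We do not classify the perfect pairs in $\J(n,k)$ for $n<64k^2$, in $\J_2(2k+1,k)$, or in $\J_q(2k,k)$.

\section{Survey of Earlier Results and Tools}
\label{sec:survey}

Aljohani, Bamberg and Cameron~\cite{ABC17} conjectured that, for $n$ large in terms of $k$, a nontrivial perfect
pair in $\J(n,k)$ forces a Steiner system to exist. Some lower bound on $n$ is needed, since they exhibit
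exotic pairs in $\J(7,3)$, $\J(8,3)$, $\J(9,4)$, $\J(11,5)$ and $\J(12,5)$.
Cherkashin and Shubin~\cite{ChSh26} proved the conjecture with the theorem of Deza, Erd\H{o}s and Frankl~\cite{DEF78};
see also the survey~\cite{Cam26}. Their argument needs a family with $r$ intersection sizes and at most $n^r$ members
to have at least $k^22^{r-1}n^{r-1}$ members. Since $r$ can be as large as $k-1$, it applies only when $k=O(\log n)$.
Theorem~\ref{thm:main} applies when $k\le\sqrt n/8$.

In the Grassmann scheme, Chihara~\cite{Chi87} excluded perfect codes. Ahlswede, Aydinian and
Khachatrian~\cite{AAK01} showed that diameter perfect codes are Steiner systems. This is the case in which every
number in $L(\cA)$ exceeds every number in $L(\cB)$. We know of no earlier classification for arbitrary
$L(\cA)$, $L(\cB)$ and $k$. The condition $n>2k$ is necessary: in $\J_q(2k,k)$ a spread and the $k$-subspaces of a
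hyperplane form an exotic pair. Spreads also show that the group is always non-separating when $n=2k\ge4$.

We use the following facts. The real functions on the vertices of $\J_q(n,k)$ decompose orthogonally into the
eigenspaces $V_0,\ldots,V_k$ of the scheme. Let $E_j$ be the projection onto $V_j$, let
$V_{\le i}\triangleq V_0\oplus\cdots\oplus V_i$, and let $\chi_\cA$ be the characteristic function of $\cA$.

\begin{proposition}[Delsarte~\cite{Del73,Del76}]
\label{prop:spaces}
For $0\le i\le k$, send a function $g$ on the elements of rank $i$ to the function
$X\mapsto\sum_{R\subseteq X,\ \rk R=i}g(R)$ on the vertices. This map is injective and its image is $V_{\le i}$.
A nonempty family $\cB$ is a $t$-design if and only if $E_j\chi_\cB=0$ for $1\le j\le t$.
\end{proposition}

\begin{proposition}[Delsarte~\cite{Del73}; see also~\cite{ABC17,GoMe16}]
\label{prop:orth}
If $\cA,\cB$ form a perfect pair, then for each $1\le j\le k$ either $E_j\chi_\cA=0$ or $E_j\chi_\cB=0$.
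\end{proposition}

\begin{proposition}[The ratio bound; see~\cite{GoMe16}]
\label{prop:ratio}
Let a regular graph have $v$ vertices, degree $\theta_0>0$, and least eigenvalue $\tau$. An independent set $\cF$ has
at most $v/(1-\theta_0/\tau)$ vertices. In the case of equality, $\chi_\cF$ is the sum of a constant and a vector in the $\tau$-eigenspace.
\end{proposition}

A family is \emph{$t$-intersecting} if any two of its members meet in rank at least $t$.

\begin{proposition}[Wilson~\cite{Wil84}]
\label{prop:wilson}
If $n>(t+1)(k-t+1)$, then every $t$-intersecting family of size $\binom{n-t}{k-t}$ in $\J(n,k)$ is a $t$-star.
\end{proposition}

\begin{proposition}[Zsigmondy~\cite{Zsi92}]
\label{prop:zsig}
If $q\ge2$, $m\ge3$ and $(q,m)\ne(2,6)$, then there is a prime $p$ such that $q$ has multiplicative order $m$ modulo $p$.
\end{proposition}

Finally, fix an element of rank $j$ inside an element of rank $a$. The number of elements of rank $b$ inside
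the latter that meet the former in rank $c$ is
\begin{equation}
\label{eq:count}
q^{(j-c)(b-c)}\gb jc\gb{a-j}{b-c}.
\end{equation}

\section{The Lloyd Equation of an Arbitrary Family}
\label{sec:lloyd}

For a ball $\cA$, the indices $j$ with $E_j\chi_\cA=0$ correspond to the zeros of the Lloyd polynomial.
In this section we record the equation that such an index satisfies for an arbitrary family. Fix $1\le j\le k$ and define
$$
w_r\triangleq\prod_{i=1}^{r}\frac{[k-j+i]}{q^{k-j+i}\,[n-k-i+1]},\qquad 0\le r\le j .
$$
The function $\sigma$ in the next proof is a classical Hahn or $q$-Hahn spherical function (see~\cite{Dun78}).
We give a direct verification.

\begin{lemma}
\label{lem:lloyd}
If $E_j\chi_\cA=0$, then for each element $S$ of rank $j$,
\begin{equation}
\label{eq:lloyd}
\sum_{r=0}^{j}(-1)^r w_r\,\big|\{X\in\cA ~:~ \rk(X\cap S)=j-r\}\big|=0 .
\end{equation}
\end{lemma}
\begin{proof}
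Let $\sigma(X)\triangleq(-1)^rw_r$, where $\rk(X\cap S)=j-r$. It suffices to prove that $\sigma\in V_j$.

For $0\le i\le j$, let $f_i(X)$ be the number of elements of rank $i$ in $X\cap S$. By Proposition~\ref{prop:spaces},
$f_i\in V_{\le i}$. By triangularity, $f_0,\ldots,f_j$ form a basis of the functions that depend only on $\rk(X\cap S)$.
Hence $\sigma\in V_{\le j}$.

Let $R\subseteq S$ have rank $i<j$. Applying \eqref{eq:count} in the quotient by $R$, and then the $q$-binomial theorem, gives
\begin{align*}
\sum_{X\supseteq R}\sigma(X)&=\sum_{r}(-1)^rw_r\,q^{r(k-j+r)}\gb{j-i}{r}\gb{n-j}{k-j+r}\\
&=\gb{n-j}{k-j}\sum_r(-1)^rq^{\binom r2}\gb{j-i}{r}=0 .
\end{align*}
Thus $\sigma$ is orthogonal to $f_0,\ldots,f_{j-1}$.

Let $G_S$ be the stabilizer of $S$ in $S_n$ or in $\mathrm{GL}(n,q)$. It has at most $j$ orbits on the elements of rank $j-1$.
By Proposition~\ref{prop:spaces}, the $G_S$-invariant functions in $V_{\le j-1}$ form a space of dimension at most $j$, which is
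therefore spanned by $f_0,\ldots,f_{j-1}$. Since $\sigma$ is $G_S$-invariant, averaging over $G_S$ shows that
$\sigma$ is orthogonal to all of $V_{\le j-1}$. Hence $\sigma\in V_j$.
\end{proof}

A $t$-star satisfies $E_{t+1}\chi_\cA=0$. We will show that among $t$-intersecting families nothing vanishes earlier, and that
vanishing at $t+1$ requires a common kernel.

\begin{defn}
Let $\cA$ be a nonempty $t$-intersecting family, where $0<t<k$. An index $j$ is \emph{forced} for $\cA$ if
$1\le j\le t$, or if $j=t+1$ and $\cA$ is not contained in a $t$-star.
\end{defn}

\section{Forced Indices in the Johnson Scheme}
\label{sec:johnson}

In this section $q=1$, the family $\cA$ is $t$-intersecting, and $j$ is forced for $\cA$.
We sum \eqref{eq:lloyd} over all the $j$-subsets of a suitable set $T$. For a set $Y$ of points define
$$
W_i(Y)\triangleq\sum_{X\in\cA}\binom{|X\cap Y|}{i}.
$$
Choose $T$ to maximize $4^{-|T|}W_j(T)$ over all subsets of the ground set, and put $W\triangleq W_j(T)>0$.
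Maximizing a count against an exponential weight is familiar from spread approximations~\cite{KuZa24}.
The first lemma transfers the maximality of $T$ to lower orders.

\begin{lemma}
\label{lem:lower}
For every set $Y$ and every $0\le r\le j$,
$$
W_{j-r}(Y)\le(9k)^r\,4^{|Y|-|T|}\,W .
$$
\end{lemma}
\begin{proof}
The case $r=0$ is the choice of $T$. Let $0\le i<j$, so that $i\le t$, and let $\cF$ consist of the members $X$ of $\cA$
with $|X\cap Y|=i$. We claim that some set $Z$, disjoint from $Y$ and of size at most $2k$, meets every member of $\cF$.

We may assume that $\cF$ has a member $X_1$. If $i<t$, then $Z=X_1\setminus Y$ works.
If $i=t$, then $j=t+1$, and so some $X_2\in\cA$ does not contain the $t$-set $X_1\cap Y$. Let $X\in\cF$.
If $X\cap Y\ne X_1\cap Y$, then $|X\cap X_1\cap Y|<t$. Otherwise $|X\cap X_2\cap Y|<t$.
In both cases $X$ meets $Z=(X_1\cup X_2)\setminus Y$, and the claim follows.

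Each member of $\cF$ contributes $1$ to $W_{i+1}(Y\cup\{x\})$ for some $x\in Z$. Also,
$\binom{\ell}{i}\le k\binom{\ell}{i+1}$ when $\ell>i$. Therefore,
$$
W_i(Y)\le k\,W_{i+1}(Y)+\sum_{x\in Z}W_{i+1}(Y\cup\{x\}).
$$
Since $k+2k\cdot4=9k$, the lemma follows by induction on $r$.
\end{proof}

The number of pairs $(S,X)$ with $S\subseteq T$, $|S|=j$, $X\in\cA$ and $|S\setminus X|=r$ is
$$
N_r\triangleq\sum_{X\in\cA}\binom{|X\cap T|}{j-r}\binom{|T\setminus X|}{r}.
$$
In particular $N_0=W$. The next lemma bounds $N_r/N_0$ independently of the size of $T$.

\begin{lemma}
\label{lem:Nr}
For $1\le r\le j$,
$$
N_r\le\Big(12^r+\tfrac49\,36^r+20^r\Big)k^r\,W .
$$
\end{lemma}
\begin{proof}
Choose $X_0\in\cA$ for which $Q\triangleq T\setminus X_0$ is largest, and let $h\triangleq|Q|$.
If $h=0$ then $N_r=0$, so assume that $h\ge1$. For $X\in\cA$ write
$$
\ell=|X\cap T|,\qquad y=|(X\cap X_0)\setminus T|,\qquad z=|Q\setminus X| .
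$$
By the choice of $X_0$,
\begin{equation}
\label{eq:Nr}
N_r\le\binom hr\sum_{X\in\cA}\binom{\ell}{j-r}.
\end{equation}
We have $|X\cap X_0|=\ell-(h-z)+y\ge t\ge j-1$, that is, $(\ell-j+1)+y+z\ge h$.
Hence each $X$ satisfies at least one of
$$
\ell-j+1\ge h/12,\qquad y\ge h/4,\qquad z\ge 2h/3 .
$$
We bound the contribution of each of these three classes to the right side of \eqref{eq:Nr}.

\begin{enumerate}
\item Suppose that $\ell-j+1\ge h/12$. Then $\ell\ge j$, and for $1\le i\le j$,
$$
\binom{\ell}{i-1}\Big/\binom{\ell}{i}=\frac{i}{\ell-i+1}\le\frac{12k}{h}.
$$
Thus $\binom hr\binom{\ell}{j-r}\le(12k)^r\binom{\ell}{j}$, and this class contributes at most $(12k)^rW$.

\item Suppose that $y\ge h/4$, so that $\binom hr\le4^ry^r/r!$. Here we add points to $T$.
The number $y^r$ counts the $r$-tuples of points of $X_0\setminus T$ whose entries all lie in $X$.
Fix a tuple of points of $X_0\setminus T$, let $Z$ be its set of entries, and let $s=|Z|\ge1$. By Lemma~\ref{lem:lower},
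$$
\sum_{X\in\cA,\ X\supseteq Z}\binom{\ell}{j-r}\le W_{j-r+s}(T\cup Z)\le(9k)^{r-s}4^sW .
$$
The equal entries of a tuple define a partition of its $r$ positions. There are at most $r!$ partitions, and a
partition with $s$ parts arises from at most $k^s$ tuples. Therefore,
$$
\sum_{X\in\cA}y^r\binom{\ell}{j-r}\le r!\cdot4\cdot9^{r-1}k^rW ,
$$
and this class contributes at most $\frac49(36k)^rW$.

\item Suppose that $z\ge2h/3$. Here we delete points from $T$. Deleting a set $R\subseteq Q\setminus X$ does not change $\ell$, and
$\sum_{R\subseteq Q\setminus X}4^{|R|}=5^z$. By Lemma~\ref{lem:lower},
$$
\sum_{X\in\cA}5^z\binom{\ell}{j-r}\le\sum_{R\subseteq Q}4^{|R|}\,W_{j-r}(T\setminus R)\le2^h(9k)^rW .
$$
Since $2.9^3<25$, each $X$ in this class satisfies
$$
2^{-h}5^z\ge\Big(1+\frac9{20}\Big)^h\ge\binom hr\Big(\frac9{20}\Big)^r .
$$
Hence this class contributes at most $(20k)^rW$.\qedhere
\end{enumerate}
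\end{proof}

\begin{theorem}
\label{thm:johnson}
Let $n\ge64k^2$. If $j$ is forced for a family $\cA$ in $\J(n,k)$, then $E_j\chi_\cA\ne0$.
\end{theorem}
\begin{proof}
Suppose that $E_j\chi_\cA=0$. Summing \eqref{eq:lloyd} over the $j$-subsets $S$ of $T$ gives $\sum_r(-1)^rw_rN_r=0$, and hence
$W\le\sum_{r\text{ odd}}w_rN_r$. Since $n-2k+1\ge63k^2$, we have
$$
w_r\le\Big(\frac{k}{n-2k+1}\Big)^r\le(63k)^{-r}.
$$
For $0<a<63$, the sum of $(a/63)^r$ over all odd $r\ge1$ is $63a/(63^2-a^2)$. Lemma~\ref{lem:Nr} now yields
$$
1\le\frac{756}{3825}+\frac49\cdot\frac{2268}{2673}+\frac{1260}{3569}<0.20+0.38+0.36<1,
$$
a contradiction.
\end{proof}

The order $k^2$ in Theorem~\ref{thm:johnson} is best possible. The lines of a projective plane form a
$1$-intersecting family in $\J(k^2-k+1,k)$ with $E_1\chi_\cA=0$.

\section{Forced Indices in the Grassmann Scheme}
\label{sec:grassmann}

In this section $q$ is a prime power, $\cA$ is $t$-intersecting, and $j$ is forced for $\cA$.
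One test space now suffices. Let $\deg H$ be the number of members of $\cA$ that contain the subspace $H$.
Choose a $j$-space $S$ of largest degree $M>0$, and put $m\triangleq k-j+1$.
The following covering argument is of the type used by Hsieh~\cite{Hsi75}.

\begin{lemma}
\label{lem:degree}
Every $(j-1)$-space $H$ satisfies $\deg H\le[m+1]\,M$. If some member of $\cA$ meets $H$ in dimension at most $j-3$,
then $\deg H\le[m+2]\,M/[2]$.
\end{lemma}
\begin{proof}
Suppose that $X'\in\cA$ and $\dim(H\cap X')=j-1-y$ with $y\ge1$. Then $H+X'$ has dimension $k+y$, so there are $[m+y]$
spaces of dimension $j$ between $H$ and $H+X'$. If $H\subseteq X\in\cA$, then $\dim(X\cap X')\ge j-1$, and hence
$H+(X\cap X')$ has dimension at least $j-1+y$. Thus $X$ contains at least $[y]$ of these $j$-spaces, and
$$
\deg H\le\frac{[m+y]}{[y]}\,M=\Big(q^m+\frac{[m]}{[y]}\Big)M .
$$
The right side decreases with $y$. This proves both claims unless every member contains~$H$.

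In that remaining case $j\le t$, because $j$ is forced. Fix $X'\in\cA$. Every member then contains one of the $[m]$
spaces of dimension $j$ between $H$ and $X'$, so $\deg H\le[m]\,M$.
\end{proof}

\begin{theorem}
\label{thm:grassmann}
Let $q\ge3$ and $n\ge2k+1$, or let $q=2$ and $n\ge2k+2$. If $j$ is forced for a family $\cA$ in $\J_q(n,k)$, then $E_j\chi_\cA\ne0$.
\end{theorem}
\begin{proof}
Suppose that $E_j\chi_\cA=0$. Let $N_r$ now denote the number of members that meet $S$ in dimension $j-r$. By \eqref{eq:lloyd},
\begin{equation}
\label{eq:odd}
M\le\sum_{r\text{ odd}}w_rN_r .
\end{equation}
Fix $X_0\in\cA$ with $S\subseteq X_0$. If $X$ is counted by $N_r$, where $r\ge1$, then there is a $(j-1)$-space $H$ with
$X\cap S\subseteq H\subseteq X\cap X_0$, and $H$ meets $S$ in dimension $j-r$. By \eqref{eq:count} and Lemma~\ref{lem:degree},
$$
w_rN_r\le a_rM,\qquad\text{where}\qquad a_r\triangleq w_r\,q^{r(r-1)}\gb jr\gb{k-j}{r-1}[m+1].
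$$
We use the facts that $w_{r+1}/w_r<1/(q^{n-k-r}-1)$, that $j+m=k+1$, and that $(q^a-1)/(q^c-1)\le q^{a-c}$ for $1\le a\le c$. They give
$$
a_1<\frac{(q^j-1)\,q^{m+1}}{(q-1)^2(q^{n-k}-1)}\le\frac{q^{2k+2-n}}{(q-1)^2},
$$
and, whenever $1\le r<j$ and $a_{r+1}\ne0$,
$$
\frac{a_{r+1}}{a_r}<\frac{q^{2r}(q^{j-r}-1)(q^{m-r}-1)}{(q^{n-k-r}-1)(q^{r+1}-1)(q^r-1)}
\le\frac{q^{2k+1-n}\,q^r}{(q^{r+1}-1)(q^r-1)}\le\frac{q^{2k+2-n}}{(q^2-1)(q-1)}\le\frac13 .
$$
Therefore $a_3+a_5+\cdots\le a_1/8$.

If $q\ge3$, then $a_1<3/4$. The right side of \eqref{eq:odd} is then less than $\frac{27}{32}M$, a contradiction.

If $q=2$, then $a_1<1$. Hence \eqref{eq:odd} implies that $N_r>0$ for some $r\ge3$. The second bound of Lemma~\ref{lem:degree}
thus applies to each of the $2^j-1$ hyperplanes of $S$, and
$$
w_1N_1<\frac{2^j-1}{2^{n-k}-1}\cdot\frac{2^{m+2}}{3}\,M\le\frac{2^{2k+3-n}}{3}\,M\le\frac23M .
$$
The right side of \eqref{eq:odd} is less than $(\frac23+\frac18)M$, again a contradiction.
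\end{proof}

\section{Exclusion of Exotic Pairs}
\label{sec:class}

In this section we combine the two estimates with Proposition~\ref{prop:orth}. We first find the exact strength
of the partner of an intersecting family.

\begin{lemma}
\label{lem:strength}
Assume \eqref{eq:range}. Let $\cA,\cB$ be a nontrivial perfect pair with $t\triangleq\min L(\cA)\ge1$.
Then $\cB$ is a $t$-design but not a $(t+1)$-design, and $\cA$ is contained in a $t$-star.
\end{lemma}
\begin{proof}
The indices $1,\ldots,t$ are forced for $\cA$. By Theorems~\ref{thm:johnson} and~\ref{thm:grassmann} and
Propositions~\ref{prop:spaces} and~\ref{prop:orth}, $\cB$ is a $t$-design. Let $\lambda\ge1$ be the number of its members through an element of rank $t$.

Suppose that $\cB$ is a $(t+1)$-design. Then each element of rank $t+1$ lies in $\lambda[k-t]/[n-t]$ members.
Fix $Y\in\cB$ and $U\subseteq Y$ of rank $t$. Since $t\notin L(\cB)$, each member through $U$ contains one of the $[k-t]$
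elements of rank $t+1$ between $U$ and $Y$. Hence $[n-t]\le[k-t]^2$. This is false if $q=1$ and $n\ge64k^2$.
It is also false if $q\ge2$, since then $[n-t]\ge[2(k-t)]>[k-t]^2$.

Therefore $E_{t+1}\chi_\cB\ne0$, and so $E_{t+1}\chi_\cA=0$. By the same two theorems, $t+1$ is not forced for $\cA$.
This means that $\cA$ is contained in a $t$-star.
\end{proof}

For an element $U$ of rank $t$, let $\cB/U$ be the family in $\J_q(n-t,k-t)$ obtained from the members of $\cB$ through $U$,
by deleting $U$ if $q=1$ and by passing to the quotient otherwise.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We use induction on $k$. For $k=1$ there is no nontrivial perfect pair, since $0$ would belong to both $L(\cA)$ and $L(\cB)$.
Note that \eqref{eq:range} is preserved when $(n,k)$ is replaced by $(n-t,k-t)$ with $0<t<k$.

Let $\cA,\cB$ be a nontrivial perfect pair. We may assume that $0\notin L(\cA)$, and we let $t=\min L(\cA)$.
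By Lemma~\ref{lem:strength}, $\cA$ is contained in a $t$-star and $\cB$ is a $t$-design. Its index $\lambda$ satisfies
\begin{equation}
\label{eq:lambda}
|\cA|\cdot\lambda=|\cA|\cdot|\cB|\gb kt\Big/\gb nt=\gb{n-t}{k-t}.
\end{equation}
If $\lambda=1$, then $\cB$ is a Steiner system and $\cA$ is the whole star, as required. Suppose that $\lambda>1$.

Let $U$ be any element of rank $t$. Move $\cA$ by a permutation or an invertible linear map so that all its members contain $U$.
By \eqref{eq:lambda}, $\cA/U$ and $\cB/U$ form a nontrivial perfect pair. By induction, one of them is a star.
It is not $\cA/U$, which has two members that meet in rank $0$.
Hence there is an element $K(U)\supseteq U$ of rank $t+s$, where $0<s<k-t$, such that the members of $\cB$ through $U$
are exactly the vertices through $K(U)$. The number $s$ does not depend on $U$, because $\lambda=\gb{n-t-s}{k-t-s}$.

If $U'\subseteq K(U)$ has rank $t$, then the $\lambda$ vertices through $K(U)$ are members of $\cB$ through~$U'$,
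and there are no others. Thus,
\begin{equation}
\label{eq:closure}
U'\subseteq K(U)\quad\Longrightarrow\quad K(U')=K(U).
\end{equation}
Now fix $K=K(U)$ and an element $K^+\supseteq K$ of rank $t+s+1\le k$. Choose $U'\subseteq K^+$ of rank $t$ with $U'\not\subseteq K$,
and put $K'=K(U')\ne K$. Every vertex through $K^+$ belongs to $\cB$ and contains $U'$, so it contains $K'$.
The intersection of these vertices is $K^+$, and hence $K'\subseteq K^+$. It follows that
$\rk(K\cap K')=t+s-1\ge t$. Applying \eqref{eq:closure} to an element of rank $t$ in $K\cap K'$ gives $K=K'$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:groups}}]
The group $G$ is transitive on the ordered pairs of vertices that meet in a given rank. Hence $L(\cA)\cap L(\cB)=\varnothing$
if and only if $|g\cA\cap\cB|\le1$ for all $g\in G$. The average of $|g\cA\cap\cB|$ is $|\cA||\cB|/\gb nk$.
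So $\cA,\cB$ form a perfect pair if and only if $|g\cA\cap\cB|=1$ for all $g$, and the first claim follows from Theorem~\ref{thm:main}.

A partition of the vertices into systems $\St_q(t,k,n)$, together with a $t$-star, shows that $G$ is non-synchronizing.
Conversely, let $\cA$ form a nontrivial perfect pair with each part of a partition. By Theorem~\ref{thm:main}, for some $t$
either all the parts are systems $\St_q(t,k,n)$ or all of them are $t$-stars. In the second case, the map of
Proposition~\ref{prop:spaces} sends the characteristic function of the set of kernels to the constant $1$.
It also sends the constant $1/\gb kt$ to $1$, which contradicts its injectivity.
\end{proof}

\section{Prime Divisors of the Size of a Star}
\label{sec:primes}

In this section we carry out the second step of the method of~\cite{EZZ26}, with the star in the role of the ball.
The strength of the partner makes the size of the star divide a run of binomial coefficients; these are the usual
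divisibility conditions for a Steiner system. Read one prime at a time, they restrict a short interval of integers. Put $N\triangleq n-k$.

\begin{lemma}
\label{lem:primes}
Suppose that an $\St_q(t,k,n)$ exists, where $0<t<k$, and let $d\triangleq k-t$. Then $d+1$ divides $N$.
Let $d<m\le k$, where $m$ is a prime if $q=1$, and $m\ne6$ if $q=2$. Then none of $N+1,\ldots,N+d$ is divisible by $m$.
\end{lemma}
\begin{proof}
A $t$-star has size $\Phi\triangleq\gb{N+d}{d}$. The number of members of the Steiner system through an element of rank $k-i$
is $\gb{N+i}{i}/\Phi$ for $d\le i\le k$. Therefore,
\begin{equation}
\label{eq:gcd}
\Phi\ \Big|\ \gcd_{d\le i\le k}\gb{N+i}{i}.
\end{equation}
For $i=d+1$ this says that $[d+1]$ divides $[N+d+1]$, and so $d+1$ divides $N$.

There is a prime $p$ which divides $[x]$ if and only if $m$ divides $x$. If $q=1$, take $p=m$. If $q\ge2$ and $m=2$, take
any prime divisor of $q+1$. Otherwise use Proposition~\ref{prop:zsig}. Suppose that $m$ divides $N+a$, where $1\le a\le d$.
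Then $N+a$ is the only multiple of $m$ among $N+1,\ldots,N+m$. Writing $\nu_p$ for the $p$-adic valuation, we obtain
$$
\nu_p\Big(\gb{N+m}{m}\Big)=\nu_p([N+a])-\nu_p([m])<\nu_p([N+a])=\nu_p(\Phi),
$$
which contradicts \eqref{eq:gcd}.
\end{proof}

By Corollary~\ref{cor:groups}, in the range \eqref{eq:range} the group $G$ is separating whenever no $d$ with $0<d<k$ satisfies the
conclusions of Lemma~\ref{lem:primes}. For example, $S_n$ is separating on $k$-sets if $n\ge64k^2$ and $n-k$ has no prime divisor $p\le k$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:uncond}}]
Suppose that the group is non-separating. By Corollary~\ref{cor:groups} a Steiner system exists, and we apply Lemma~\ref{lem:primes}.
Here $k<N<2k$. Since $d+1\le k$ is a proper divisor of $N$, we have $d<N/2$.
If $d\ge2$, then the even one of $N+1$ and $N+2$ equals $2m$ with $d<m\le k$, which the lemma excludes.
Hence $d=1$, and $N+1$ has no divisor $m$ with $2\le m\le k$. Since $N+1\le2k$, the number $N+1=n-k+1$ is prime, contrary to the assumption.
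\end{proof}

\section{There Are No Exotic Partners of a Projective Plane of Order Above Two}
\label{sec:plane}

In this section $q=1$, $k\ge4$ and $n=k^2-k+1$. If a projective plane of order $k-1$ exists, then the families in
Theorem~\ref{thm:plane} are exactly those that form a perfect pair with its lines.
Cherkashin~\cite{Che24} proved the bound $|\cF|\le\binom{n-2}{k-2}$ without assuming that the plane exists.
The extremal families were determined in~\cite{ChSh26} for lengths from $3k-3$ to $k^2-k$, and
the results of~\cite{KeLi21,KuZa24} cover sufficiently large $k$. The theorem is false for $k=3$~\cite{ABC17}.

\begin{lemma}
\label{lem:degree2}
If $1\notin L(\cF)$ and $|\cF|=\binom{n-2}{k-2}$, then $\chi_\cF\in V_{\le2}$.
\end{lemma}
\begin{proof}
Join two $k$-sets if they share exactly one point. The eigenvalue of this graph on $V_j$ is given by the Eberlein polynomial~\cite{Del73}:
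$$
\theta_j=\sum_{r}(-1)^r\binom jr\binom{k-j}{k-1-r}\binom{n-k-j}{k-1-r}.
$$
Only $r=j-1$ and $r=j$ contribute. Since $n-2k+1=(k-1)(k-2)$, we obtain
$$
\theta_j=(-1)^jc_j\Big(\frac{(k-j)^2}{(k-1)(k-2)}-j\Big),\qquad c_j\triangleq\binom{n-k-j}{k-j}.
$$
From $c_{j+1}/c_j=(k-j)/((k-1)^2-j)$ we find that
$$
\theta_1=\theta_2=-\frac{k}{k-1}\,c_2=-\frac{\theta_0}{n-1}.
$$
For $j\ge2$ we have $c_{j+1}/c_j\le2/7$. Hence, for $j\ge3$,
$$
|\theta_j|\le jc_j\le j(2/7)^{j-2}c_2<|\theta_2|.
$$
The least eigenvalue therefore has eigenspace $V_1\oplus V_2$. The ratio bound equals $\binom nk/n=\binom{n-2}{k-2}$,
and the lemma follows from Proposition~\ref{prop:ratio}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:plane}}]
By Lemma~\ref{lem:degree2} and Proposition~\ref{prop:spaces}, $\chi_\cF(X)$ is a sum of weights of the pairs of points in $X$.
Suppose that $X_0,X_1\in\cF$ are disjoint. Let $F(i)$ be the average of $\chi_\cF$ over the sets with $i$ points in $X_0$
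and $k-i$ points in $X_1$. Then $F(i)$ is a linear combination of $\binom i2$, $i(k-i)$ and $\binom{k-i}2$, so it is a polynomial
of degree at most two in $i$. We have $F(0)=1$, and $F(1)=F(k-1)=0$ because $1\notin L(\cF)$. Thus,
$$
F(i)=\frac{(i-1)(i-k+1)}{k-1},\qquad\text{and}\qquad F(2)=\frac{3-k}{k-1}<0,
$$
which is impossible. Hence $\cF$ is $2$-intersecting. Since $n>3(k-1)$, Proposition~\ref{prop:wilson} shows that $\cF$ is a $2$-star.
\end{proof}

\end{document}
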